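\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\ind}{ind}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Elliptic curves and theta functions]{Counting elliptic curves on toric surfaces\\ with theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

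\begin{document}

\begin{abstract}
We give an elementary proof of the Len--Ranganathan correspondence theorem for elliptic curves of fixed $j$-invariant on toric surfaces, including a missing weight that was supplied by Cela and Koyama. The algebraic curves above a tropical curve are the solutions of explicit equations on the Tate curve, and a change of variables makes these equations monomial. The proof uses no logarithmic geometry, compactified moduli space, realizability theorem or wall crossing. The same calculation on a constant elliptic curve gives the count for every value of $j$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a convex lattice polygon with $D$ boundary lattice points, let $X$ be its toric surface, and put $N=D-1$. Write $N_j(\Delta)$ for the number of integral curves in the linear system $\PP_\Delta$ that pass through $N$ general points and whose normalization is an elliptic curve with invariant $j$. If $X$ is singular, the curves are understood to avoid its singular points. Write $N(\Delta)$ for the value at generic $j$. The tropical analogue $N^\trop(\Delta)$ is a weighted count of genus $1$ tropical curves in which the length of the cycle is prescribed; see Definition~\ref{weights}. We give a short proof of the main theorem of Len and Ranganathan~\cite[Theorem A]{LR}.

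\begin{maintheorem}\label{thmA}
All general choices of the points and of the cycle length give the same number $N^\trop(\Delta)$. It equals $N(\Delta)$, and it equals $N_j(\Delta)$ for every $j\neq 0,1728$.
\end{maintheorem}

\noindent
One correction is built into this statement. The list of weights in \cite[Definition 2.1]{LR} leaves out flat cycles with a $4$-valent vertex. Cela and Koyama noticed the omission and computed the weight \cite{CK1,CK2}, and we include it. Without it the theorem still holds for large cycle length, but it is false in general; see Remark~\ref{omission}.

The argument for individual values of $j$ also evaluates the count.

\begin{maintheorem}\label{thmB}
For every complex elliptic curve $E$, with invariant $j$,
\[
N_j(\Delta)=\frac1{|\Aut(E,0)|}\sum_{\Gamma'}\Mult(\Gamma')\sum_{b}(\mu_b^2-1).
\]
Here $\Gamma'$ runs over the rational tropical curves of degree $\Delta$ through $N$ general points, $b$ runs over the vertices of $\Gamma'$, $\mu_b$ is twice the area of the triangle dual to $b$, and $\Mult(\Gamma')=\prod_b\mu_b$.
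\end{maintheorem}

\subsection{Further discussion}
Unlike Mikhalkin's theorem~\cite{Mik}, Theorem~\ref{thmA} involves \emph{superabundant} tropical curves, whose cycle lies in a line. One has to decide which of them lift to algebraic curves, and in how many ways. Len and Ranganathan use logarithmic stable maps, Artin fans, Berkovich skeleta and local equations for the space of genus $1$ maps. Cela and Koyama \cite{CK1} prove a much more general theorem, for smooth projective toric varieties of any dimension, by logarithmic deformation theory on the moduli space of \cite{RSW}. Here we write down Abel's condition and solve it. Well-spacedness is its leading term, and the factors in the weights that are special to superabundant curves count roots of unity. The only substantial result we quote for Theorem~\ref{thmA} is Tate's uniformization.

Two ideas are borrowed. Speyer~\cite{Spe} lifted genus $1$ tropical curves using theta functions and discovered well-spacedness in this way. Section~\ref{theta} follows his approach, and Lemma~\ref{necessary} is a variant of his necessary condition. Tyomkin~\cite{Tyo17} proved a genus $0$ correspondence by choosing coordinates adapted to a rooted tree, in which the constraints deform a homomorphism of tori, and he proposed extending the method to genus $1$. Our coordinates are modelled on his. What we add is the reduction of the superabundant cases to monomial equations. For curves that are not superabundant, a correspondence with fixed $j$ is already in~\cite{Tyo12}.

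For $\PP^2$, the count is due to Pandharipande~\cite{Pan}, and the sum in Theorem~\ref{thmB} was found by Kerber and Markwig~\cite{KM} and derived again in~\cite{CK2}. Up to normalization this sum is a Taylor coefficient of the Block--G\"ottsche invariant, which Bousseau~\cite{Bou} has related to virtual counts. We use none of these results. We do not revisit the application to Hirzebruch surfaces in \cite[Section 4]{LR}.

\section{Tropical stable maps and their weights}

Let $v_1,\dots,v_D\in\ZZ^2$ be the primitive inward normals to the sides of $\Delta$, each repeated according to the lattice length of its side. Let $\sigma$ be the number of permutations of the indices that preserve this list. Put $n=D+N=2N+1$, and $v_i=0$ for $D<i\le n$.

A \emph{tropical curve} is a connected metric graph $\Gamma$, with legs labelled $1,\dots,n$ and vertices of valence at least $3$, together with a continuous map $h:\Gamma\to\RR^2$. On each edge $h$ is affine with integral derivative, called the \emph{direction}. The outgoing directions at a vertex sum to zero, and leg $i$ has direction $v_i$. The \emph{weight} of an edge is the lattice length of its direction, and edges of weight $0$ are \emph{contracted}. The first $D$ legs are \emph{ends}, and the others are \emph{marked}. Forgetting the marked legs and stabilizing gives the \emph{unmarked} curve $\Gamma^\circ$.

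\subsection{Curves through general points}
A \emph{type} is a graph with its directions. Balancing bounds the directions in terms of $\Delta$, so there are finitely many types of genus $g\le1$. A type has $n+3g-3-\ov(\Gamma)$ bounded edges, where $\ov(\Gamma)=\sum_b(\operatorname{valence}(b)-3)$. Its curves are described by the position of one vertex and the lengths $\ell_e$ of the bounded edges. In genus $1$ these satisfy the \emph{closing equation} $\sum\ell_ev_e=0$, where $e$ runs over the edges of the oriented cycle and $v_e$ is the direction of $e$.

Let $\ev(\Gamma)\in\RR^{2N}$ record the images of the marked legs. In genus $1$, let $J(\Gamma)\in\RR^n$ record these together with the length of the cycle. Both are given by integral linear forms on each type. Fix $p\in\RR^{2N}$ and $\ell>0$ in \emph{general position}: finitely many linear maps to $\RR^{2N}$ or $\RR^n$ occur in this section, and we avoid the images of those that are not surjective.

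\begin{lemma}\label{rational}
Only finitely many unmarked rational curves $\Gamma'$ pass through $p$. They are trivalent, and the three directions at each vertex are pairwise independent.
\end{lemma}

\begin{proof}
Attach marked legs above $p$. The resulting type has dimension $2N-\ov$, so by generality it is trivalent and $\ev$ is injective on it. No bounded edge is contracted, since its length could be varied without changing $\ev$. The edges at a vertex of $\Gamma'$ are not all parallel, since the vertex could then slide along them. By balancing they are pairwise independent.
\end{proof}

From now on $\Gamma$ has genus $1$ and $J(\Gamma)=(p,\ell)$. A \emph{branch} is a component of the complement of the cycle, and its direction is that of its first edge. We say that $\Gamma$ has \emph{shape} (0) if the directions of its cycle span $\RR^2$.

\begin{lemma}\label{shapes}
If $\Gamma$ does not have shape \textup{(0)}, then $\Gamma^\circ$ is obtained from a curve $\Gamma'$ of Lemma~\ref{rational} in one of the following ways.
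\begin{itemize}
\item[(1e)] A segment interior to an edge of weight $w$ is replaced by two edges of positive weights $w'$ and $w''$, with $w'+w''=w$.
\item[(1v)] The same, but exactly one endpoint of the segment is a vertex.
\item[(2e)] A contracted loop is attached to an interior point of an edge of weight $w$.
\item[(2v)] A contracted loop is attached to a vertex.
\item[(2t)] A contracted loop is joined to a point of $\Gamma'$ by a contracted edge.
\end{itemize}
\end{lemma}

\begin{figure}[h]
\begin{tikzpicture}[scale=.52,font=\small]
\foreach \x/\lab in {0/1e,5.5/1v,11/2e,16.5/2v,22/2t}{
 \begin{scope}[xshift=\x cm]
 \draw (-.7,.7)--(0,0)--(-.7,-.7);
 \draw (3.7,.7)--(3,0)--(3.7,-.7);
 \node at (1.5,-1.3) {(\lab)};
 \end{scope}}
\draw (0,0)--(.8,0) (2.2,0)--(3,0) (1.5,0) ellipse (.7 and .13);
\draw (6.9,0)--(8.5,0) (6.2,0) ellipse (.7 and .13);
\draw (11,0)--(14,0) (16.5,0)--(19.5,0) (22,0)--(25,0);
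\draw[densely dashed] (12.5,.45) circle (.45);
\draw[densely dashed] (16.5,0) .. controls (16,1.4) and (17.8,.9) .. (16.5,0);
\draw[densely dashed] (23.2,0)--(23.2,.6) (23.2,1) circle (.4);
\end{tikzpicture}
\caption{The superabundant shapes. Dashed edges are contracted.}
\end{figure}

\begin{proof}
Let $Z$ be the cycle of $\Gamma^\circ$. Its image $S$ is a segment or a point. Collapse $Z$ onto $S$, adding the weights of edges that become identified. If $S$ is a point with only one branch, the first edge of that branch is contracted, and we delete it. After erasing bivalent vertices we have a rational curve $\Gamma'$ through $p$. Note that every vertex of $Z$ carries a branch, and that the directions of its branches sum to a vector parallel to $S$, or to zero if $S$ is a point.

Suppose $S$ is a segment. No vertex of $\Gamma'$ has two parallel edges, so no branch is attached over the interior of $S$. Over each endpoint there are one or two branches. If there are two, neither is parallel to $S$, so they share their vertex on $Z$. Thus $Z$ has exactly two vertices. If both were $4$-valent, the type of $\Gamma$ would have dimension at most $2+(n-2)-1<n$, contrary to generality. This leaves (1e) and (1v).

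Suppose $S$ is a point. It carries one branch, or two with opposite nonzero directions, or three with pairwise independent directions. No nonempty proper subset of these directions sums to zero, so $Z$ has a single vertex. This gives (2t), (2e) and (2v).
\end{proof}

\subsection{Weights}
The \emph{depth} of a branch of $\Gamma^\circ$ is the length of its first edge in $\Gamma^\circ$, which is $\infty$ for an end. Shapes (1e) and (2e) have two such branches, of depths $\delta_1$ and $\delta_2$, not both infinite since $D\geq3$. Call $\Gamma$ \emph{well-spaced} if it has shape (0), (1v) or (2v), or if it has shape (1e) or (2e) and $\delta_1=\delta_2$.

The well-spaced curves of a given type are cut out by the integer matrix $A$ in the table below. For a cycle spanning a line, the closing equation is written in a primitive coordinate on that line. The table also defines an integer $\rho$. In shape (1v), $\kappa=|\det(v,V)|$, where $v$ is the primitive vector along the cycle and $V$ is the direction of either branch at the $4$-valent vertex. In shape (2v), $I$ is the number of interior lattice points of the triangle dual to the vertex.
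\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|l}
\text{shape}&\text{rows of }A&\rho&\text{weight}\\ \hline
\text{(0)}&\text{two closing equations}&1&\ind(A)\\
\text{(1e)}&\text{one closing equation, }\delta_1-\delta_2&1&\gcd(w',w'')/|\Aut\Gamma|\\
\text{(1v)}&\text{one closing equation}&\kappa-1&(\kappa-1)\gcd(w',w'')/|\Aut\Gamma|\\
\text{(2e)}&\delta_1-\delta_2&w-1&(w-1)/2\\
\text{(2v)}&\text{none}&2I&I
\end{array}
\]
Here $\ind(A)$ is the index of the image of $A$, as a map of lattices.

\begin{lemma}\label{square}
If $\Gamma$ is well-spaced, the matrix $(J,A)$ is square and nonsingular. All vertices of $\Gamma$ are trivalent, except for the $4$- or $5$-valent vertex of $\Gamma^\circ$, if there is one, which has the same valence in $\Gamma$.
\end{lemma}

\begin{proof}
The matrix $A$ has $2-\ov(\Gamma^\circ)$ rows, and they are independent. Hence $\dim\ker A=n-\ov(\Gamma)+\ov(\Gamma^\circ)\le n$. By generality $J$ maps $\ker A$ onto $\RR^n$, so equality holds.
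\end{proof}

In particular no marked leg lies on a contracted loop, along which it could slide. So $|\Aut\Gamma|=2$ in shapes (2e) and (2v), and also when the cycle consists of two edges of equal weight. Otherwise $\Aut\Gamma$ is trivial. Each weight in the table is therefore $\rho\ind(A)/|\Aut\Gamma|$.

\begin{definition}\label{weights}
The \emph{multiplicity} $\Mult(\Gamma)$ of a well-spaced curve is its weight times the absolute determinant of $J$ on the lattice $\ker A$. We set $N^\trop(\Delta)=\sigma^{-1}\sum\Mult(\Gamma)$, summing over the well-spaced curves with $J(\Gamma)=(p,\ell)$.
\end{definition}

Dividing by $\sigma$ forgets the labels of the ends. The weight for (1v) is that of \cite[Table 1]{CK2}, and the other four are those of \cite{LR}. Extending a basis of $\ker A$ to the whole lattice makes $(J,A)$ block triangular, so
\begin{equation}\label{mult}
\Mult(\Gamma)=\rho\,|\det(J,A)|\,/\,|\Aut\Gamma|.
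\end{equation}

\section{Theta functions and tropical curves}

\subsection{Maps from elliptic curves}
Let $T=\mathbb G_m^2$ be the torus of $X$. For $v=(v',v'')\in\ZZ^2$ write $x^v=(x^{v'},x^{v''})\in T$. Let $E$ be an elliptic curve with invariant $j$ over an algebraically closed extension of $\CC$, and let $P=(P_k)_{D<k\le n}\in T^N$. A \emph{solution} consists of distinct points $x_1,\dots,x_n\in E$, with $x_1$ the origin, and a map $f:E\smallsetminus\{x_1,\dots,x_D\}\to T$ such that
\[
\operatorname{ord}_{x_i}f=v_i\quad(i\le D),\qquad f(x_k)=P_k\quad(k>D).
\]

\begin{lemma}\label{algebraic}
For general $P$ there are exactly $\sigma\,|\Aut(E,0)|\,N_j(\Delta)$ solutions.
\end{lemma}

\begin{proof}
Consider maps to $T$ from a fixed elliptic curve with $r$ moving punctures, at which the orders are prescribed and span $\RR^2$. The punctures satisfy two conditions by Abel's theorem, and they determine the map up to an element of $T$. Modulo translation of the source, this leaves $r-1$ parameters. For $\PP^1$ the number is also $(r-3)+2=r-1$. So the image can contain $N$ general points only if $r\ge D$. If $r=D$, finitely many images do so, and the $P_k$ are smooth points on them.

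A curve counted by $N_j(\Delta)$ has intersection number $D$ with the toric boundary. Its orders span $\RR^2$, as it is not a translate of a subtorus. Hence its normalization has exactly $D$ punctures, each of intersection multiplicity one, and their orders are the $v_i$. Labelling them and identifying the normalization with $E$ gives $\sigma|\Aut(E,0)|$ solutions.

Conversely, suppose a solution has degree $d$ onto its image. Since the $v_i$ are primitive, the normalized image has $D/d$ punctures. It is $\PP^1$ or one of finitely many curves isogenous to $E$, so $d=1$ by the first paragraph. The image then has Newton polygon $\Delta$, and it is counted by $N_j(\Delta)$.
\end{proof}

\subsection{Tropical curves from theta functions}\label{theta}
Let $K=\CC(\!(\tau^\RR)\!)$ be the field of Hahn series, which is complete and algebraically closed, with valuation $\nu$. Choose $q\in K$ with $\nu(q)=\ell$. Tate's uniformization theorem \cite{Roq} gives an elliptic curve $E$ with $\nu(j(E))=-\ell$ and group of points $K^*/q^\ZZ$, whose rational functions are the $q$-periodic meromorphic functions on $K^*$. The product
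\[
\theta(x)=(1-x)\prod_{r\ge1}(1-q^rx)(1-q^r/x)
\]
has simple zeros exactly on $q^\ZZ$ and satisfies $\theta(qx)=-\theta(x)/x$. The points $P\in T(K)^N$ with $\nu(P)=p$ are Zariski dense, so we may fix a general one.

Represent the points of a solution by $x_1=1,x_2,\dots,x_n\in K^*$, with $a_i=\nu(x_i)\in[0,\ell)$. By Abel's theorem, a map with the required orders exists if and only if
\begin{equation}\label{abel}
q^s\prod_{i\le D}x_i^{v_i}=1
\end{equation}
for some $s\in\ZZ^2$. By the functional equation, these maps are
\begin{equation}\label{map}
f(z)=c\,z^s\prod_{i\le D}\theta(x_i/z)^{v_i},\qquad c\in T(K).
\end{equation}

We associate a tropical curve to each solution. Take the oriented circle $\RR/\ell\ZZ$ and attach ray $i$ at $a_i$. When $a_i=a_k$, glue rays $i$ and $k$ along initial segments of length $\nu(1-x_i/x_k)$. Call the resulting graph $\Gamma$. For $y\in\Gamma$, let $a(y)\in[0,\ell)$ be the nearest point of the circle, and let $d_i(y)$ be the length that ray $i$ shares with the path from $a(y)$ to $y$. Define
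\begin{equation}\label{trop}
h(y)=\nu(c)+a(y)\,s+\sum_{i\le D}\bigl(\min\{0,a_i-a(y)\}+d_i(y)\bigr)v_i .
\end{equation}
The valuation of \eqref{abel} says that $h$ is continuous around the circle. Its direction along the circle is $s-\sum_{a_i<a(y)}v_i$. On any other edge, its outward direction is the sum of the $v_i$ over the legs beyond that edge. So $h$ is balanced. Since $\nu(\theta(x))=\nu(1-x)$ for $|\nu(x)|<\ell$, marked leg $k$ is sent to $\nu(f(x_k))$. Thus $J(\Gamma)=(p,\ell)$.

We call the solution a \emph{lift} of the oriented curve $\Gamma$. Note that $\Gamma$ and the orientation of its cycle determine $\nu(c)$ and $s$. Indeed, if $o$ is the vertex of the cycle nearest to leg $1$, then $\nu(c)=h(o)$ and $s$ is the direction in which the cycle arrives at $o$. With these values, \eqref{trop} holds for every oriented tropical curve, by balancing.

\subsection{Superabundant curves}

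\begin{lemma}\label{necessary}
A tropical curve that has a lift is well-spaced.
\end{lemma}

\begin{proof}
We need only consider shapes (1e), (2e) and (2t). Let $m\in\ZZ^2$ be nonzero and orthogonal to the directions of the cycle and of all branches. For a branch $B$ of $\Gamma^\circ$ put
\[
\Phi_B=\prod_{i\in B}x_i^{m\cdot v_i}.
\]
The exponents sum to zero, and \eqref{abel} gives $\prod_B\Phi_B=1$. If $B$ is an end, then $\Phi_B=1$. Otherwise let $\delta$ be its depth, and let $V_\alpha$ be the outward directions at its first vertex. Fix an end $k\in B$. For the ends $i$ beyond edge $\alpha$ we have $x_i/x_k=1+\xi_\alpha\tau^\delta+\cdots$, where the $\xi_\alpha\in\CC$ are distinct. Hence
\[
\Phi_B=1+\Bigl(m\cdot\sum_\alpha\xi_\alpha V_\alpha\Bigr)\tau^\delta+\text{higher terms}.
\]
In shapes (1e) and (2e) the coefficient is $(\xi_1-\xi_2)\,m\cdot V_1$, which is nonzero by Lemma~\ref{rational}. So $\nu(\Phi_B-1)$ is the depth of $B$, and $\Phi_{B_1}\Phi_{B_2}=1$ forces $\delta_1=\delta_2$.

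In shape (2t) there is one branch and $m$ is arbitrary, so $\sum\xi_\alpha V_\alpha=0$. But the $V_\alpha$ are the directions at a point of $\Gamma'$, and every linear relation among them has equal coefficients. So this shape has no lift.
\end{proof}

\subsection{Counting lifts}
Let $t=(t_e)$ be finitely many variables, and let $U\subset\CC[\![t]\!]$ be the group of series with constant term $1$. This group is uniquely divisible, and its elements converge in $K$ whenever all $\nu(t_e)>0$. Let $c=(c_1,c_2)$ be two more variables. A \emph{near-monomial} in $y=(c,t)$ is a Laurent monomial multiplied by an element of $\CC^*U$. We regard its exponent as a linear form in $\nu(y)$.

\begin{lemma}\label{monomial}
Let $F$ be a tuple of near-monomials whose exponents are the rows of a nonsingular square matrix $L$. Let $\omega$ be a real vector with positive $t$-coordinates, and let $Q$ be a tuple in $K^*$ with $\nu(Q)=L\omega$. Then exactly $|\det L|$ points $y$ satisfy $F(y)=Q$ and $\nu(y)=\omega$.
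\end{lemma}

\begin{proof}
In multiplicative notation $F=\gamma\,y^Lg$, with $\gamma$ a tuple in $\CC^*$ and $g$ a tuple in $U$. Put $y'=y\,g^{L^{-1}}$. By the formal inverse function theorem, this substitution has an inverse which again multiplies each variable by an element of $U$. It therefore permutes the points of valuation $\omega$. The system becomes $(y')^L=Q/\gamma$. This has $|\det L|$ roots, all of valuation $\omega$.
\end{proof}

\begin{proposition}\label{lifts}
An oriented well-spaced curve $\Gamma$ with $J(\Gamma)=(p,\ell)$ has exactly $\rho\,|\det(J,A)|$ lifts.
\end{proposition}

\begin{proof}
\textsc{Coordinates.} Take a variable $t_e$ for each bounded edge, subject to
\begin{equation}\label{q}
\prod_{e\subset\text{cycle}}t_e=q.
\end{equation}
We use this equation to replace $q$ in \eqref{abel} and in $\theta$. For a vertex $b$ off the cycle, let $t^b$ be the product of the $t_e$ along the path from the cycle to $b$. Each ray $i>1$ leaves the union of the cycle and the earlier rays at some vertex $b$. Let $k$ be the first ray containing $b$. Set $x_1=1$ and
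\[
x_i=\begin{cases}
\prod_{e\subset[o,b]}t_e&\text{if $b$ is on the cycle and $k=i$,}\\
u\,x_k&\text{if $b$ is on the cycle and $k<i$,}\\
(1-t^b)\,x_k&\text{if $b$ is off the cycle.}
\end{cases}
\]
Here $[o,b]$ is the oriented arc, and $u$ is a new variable each time it occurs. By Lemma~\ref{square}, there is one variable $u$ in shapes (1v) and (2e), there are two in shape (2v), and there are none otherwise. Each vertex of the cycle other than $o$ occurs once in the first line. Each vertex off the cycle is trivalent, so it occurs once in the third. Hence $x$ and $q$ determine $t$ and $u$ uniquely.

Let $b$ be a vertex off the cycle, with first ray $k$, and let ray $i$ contain $b$. Iterating the third line writes $x_i/x_k$ as a product of factors $1-t^{b'}$ with $b'$ strictly beyond $b$, times $1-t^b$ if rays $i$ and $k$ part at $b$. So, modulo the ideal $t^b\cdot(t)$,
\begin{equation}\label{congruence}
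x_i/x_k\equiv\begin{cases}1-t^b&\text{if rays $i$ and $k$ part at $b$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
In particular all ratios $x_i/x_{i'}$ within a branch lie in $U$, and $1-x_i/x_{i'}\in\pm t^bU$ whenever rays $i$ and $i'$ part at $b$. It follows that $x$ has graph $\Gamma$ exactly when $\nu(t_e)=\ell_e$ for all $e$ and the $u$'s are units whose residues differ from $1$ and from each other.

\smallskip\noindent
\textsc{Abel's condition.} Let $V_\alpha$ be the direction of the branch that carries $u_\alpha$. As linear forms in the edge lengths, $\ell s+\sum a_iv_i=\sum_{e\subset\text{cycle}}\ell_ev_e$. Therefore \eqref{abel} reads
\begin{equation}\label{abel2}
g\cdot\prod_{e\subset\text{cycle}}t_e^{v_e}\cdot\prod_\alpha u_\alpha^{V_\alpha}=1,\qquad\text{for a fixed } g=(g_1,g_2)\in U^2.
\end{equation}
We claim that this amounts to choosing one of $\rho$ substitutions $u_\alpha\in\CC^*U$, and then setting equal to $1$ some near-monomials whose exponents are the rows of $A$. In shapes (1e), (1v) and (2e), choose coordinates on $\ZZ^2$ so that the distinguished edge of $\Gamma'$ is horizontal.

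\begin{itemize}
\item[(0)] The two components of \eqref{abel2} are near-monomials, and their exponents are the closing equations.

\item[(1e)] The first component is a near-monomial whose exponent is the closing equation. The second is $\Phi_{B_1}\Phi_{B_2}=1$, in the notation of Lemma~\ref{necessary} with $m=(0,1)$. Let $b$ be the first vertex of a branch $B$ of $\Gamma^\circ$. By \eqref{congruence}, $\Phi_B\equiv1-(m\cdot V)t^b$ for an outward direction $V$ at $b$, and $m\cdot V\ne0$ by Lemma~\ref{rational}. So the second component is equivalent to
\[
(\Phi_{B_1}-1)\big/(\Phi_{B_2}^{-1}-1)=1,
\]
and the left side is a near-monomial with exponent $\delta_1-\delta_2$.

\item[(1v)] The second component is $g_2u^{\pm\kappa}=1$. So $u=\zeta g_2^{\mp1/\kappa}$ with $\zeta^\kappa=1$. As $\zeta\ne1$, there are $\kappa-1$ choices. After this substitution the first component is as in (1e).

\item[(2e)] The first component is $g_1u^{\pm w}=1$, which gives $w-1$ choices in the same way. The second component is as in (1e).

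\item[(2v)] The equation is $g\,u_1^{V_1}u_2^{V_2}=1$. It has one root with $u_\alpha\in\zeta_\alpha U$ for each element of the group $\{\zeta\in(\CC^*)^2:\zeta_1^{V_1}\zeta_2^{V_2}=1\}$, whose order is $\mu=|\det(V_1,V_2)|$. We must discard the subgroups $\zeta_2=1$, $\zeta_1=1$ and $\zeta_1=\zeta_2$. Their orders are the weights $w_1,w_2,w_3$ of the three branches, and any two meet only in the identity. By Pick's formula, $\mu-w_1-w_2-w_3+2=2I$ choices remain.
\end{itemize}

\noindent
\textsc{Point conditions.} Fix one of the $\rho$ substitutions, and let $i\le D<k$. Up to $\CC^*U$, either $x_i/x_k$ or its inverse is the product of the $t_e$ over a proper, possibly empty, arc of the cycle. So the infinite product in $\theta(x_i/x_k)$ converges to an element of $U$. The remaining factor $1-x_i/x_k$ lies in
\[
U\ \text{ if }a_i>a_k,\qquad -(x_i/x_k)\,U\ \text{ if }a_i<a_k,\qquad \pm t^bU\ \text{ if the rays part at $b$ off the cycle.}
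\]
If the rays lie in different branches at the same vertex, it lies in $\CC^*U$, by the condition on residues. In every case $\theta(x_i/x_k)$ is a near-monomial, and its exponent is the coefficient of $v_i$ in \eqref{trop} at leg $k$. Thus the coordinates of $f(x_k)$ are near-monomials whose exponents give the position of leg $k$.

The equations $f(x_k)=P_k$, equation \eqref{q}, and what remains of \eqref{abel2} now form a system of near-monomials in $(c,t)$ with exponent matrix $(J,A)$. The right sides have valuation $(p,\ell,0)$, which is the value of $(J,A)$ at $\omega=(h(o),(\ell_e))$. By Lemmas~\ref{square} and~\ref{monomial}, each of the $\rho$ substitutions gives $|\det(J,A)|$ lifts.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA} for generic $j$}
Up to isomorphism, the cycle of $\Gamma$ has $2/|\Aut\Gamma|$ orientations. By Lemma~\ref{necessary}, Proposition~\ref{lifts} and \eqref{mult}, the number of solutions is
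\[
\sum_\Gamma\frac{2\rho\,|\det(J,A)|}{|\Aut\Gamma|}=2\sigma N^\trop(\Delta).
\]
The invariant $j(E)$ has negative valuation, so it is transcendental over $\CC$. By Lemma~\ref{algebraic} the number of solutions is also $2\sigma N(\Delta)$. Hence $N^\trop(\Delta)=N(\Delta)$, and the right side does not depend on $(p,\ell)$.\qed

\begin{remark}\label{omission}
A cycle of shape (1e) or (1v) lies over an edge of weight at least $2$, hence a bounded edge, of one of finitely many curves $\Gamma'$. So these shapes do not occur when $p$ is fixed and $\ell$ is large. In that range the weights of \cite{LR} already give $N(\Delta)$.

For small $\ell$, shape (1v) is needed. Let $\Delta$ have vertices $(0,0)$, $(1,-1)$, $(2,0)$, $(1,2)$. Let $\Gamma'$ have a vertical edge of weight $2$, with ends $(\pm1,1)$ at its top and $(\pm2,-1)$ at its bottom. Mark three of the ends. The resulting configurations $p$ fill an open set, so we may take $p$ general. For small $\ell$ there is a curve of shape (1v) at the bottom vertex, with $w'=w''=1$ and $\kappa=2$, and its multiplicity is positive. The count without shape (1v) is therefore less than $N(\Delta)$ for small $\ell$ and equal to it for large $\ell$.
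\end{remark}

\section{Curves with arbitrary $j$-invariant}

It remains to prove Theorem~\ref{thmB}. It shows that $N_j(\Delta)$ is constant for $j\ne0,1728$, and so completes Theorem~\ref{thmA}. We repeat the calculation above with $\nu(q)=0$.

\subsection{Constant elliptic curves}
Write $E(\CC)=\CC^*/q^\ZZ$ with $q\in\CC$ and $0<|q|<1$, so that $\theta$ is holomorphic on $\CC^*$. Let $R$ be the valuation ring of $K$, and evaluate $\theta$ on $R^*$ by its Taylor series at the residue. The points of $E(K)=E(R)$ that reduce to the class of $\zeta\in\CC^*$ are the local $\CC$-homomorphisms $\CC[\![z-\zeta]\!]\to R$. So $E(K)=R^*/q^\ZZ$, and Abel's condition is again \eqref{abel}.

Formula \eqref{map} also remains valid. The tuples $(x_1,\dots,x_D)$ satisfying Abel's condition, with collisions allowed, form a smooth complex variety $G$. By the seesaw principle, Zariski locally on $G$ the divisor $\sum v_i[z=x_i]$ on $E\times G$ is the divisor of a rational map to $T$. Near any point of $G$, this map and the theta quotient differ by a holomorphic unit, which is independent of $z$ because $E$ is compact. This identity passes to Taylor series, and hence to $K$-points.

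Choose representatives in $\CC^*$ for the points of $E(\CC)$, including $1$, and take each $x_i$ to have one of them as its residue. The function $\theta(x)/(1-x)$ is holomorphic and nonzero at every ratio of representatives. In particular $\nu(\theta(x_i/x_k))=\nu(1-x_i/x_k)$, as before.

\subsection{Proof of Theorem~\ref{thmB}}
Choose $P$ general with $\nu(P)=p$. Apply the construction of Section~\ref{theta} to a solution, with the circle shrunk to a point $o$. Then attach a contracted loop of length $\ell$ at $o$, so as to obtain a curve $\Gamma$ with $J(\Gamma)=(p,\ell)$. The proof of Lemma~\ref{necessary} still applies: \eqref{abel} gives $q^{m\cdot s}\prod\Phi_B=1$, and taking residues shows that $m\cdot s=0$. So $\Gamma$ is well-spaced of shape (2e) or (2v).

The proof of Proposition~\ref{lifts} applies with two changes. First, we drop the variable of the loop and equation \eqref{q}, which does not alter the determinant. Second, \eqref{abel2} becomes $q^sg\prod u_\alpha^{V_\alpha}=1$. The residues $\zeta_\alpha$ therefore satisfy the same conditions as before, but in $E(\CC)$ instead of $\CC^*$. Each choice of them determines $s$ and a substitution $u_\alpha\in\zeta_\alpha U$. After it, $x_k$ and $\theta(x_i/x_k)/(1-x_i/x_k)$ lie in $\CC^*U$, so the exponents are unchanged. Passing from $\CC^*$ to $E(\CC)$ squares the order of each finite group that we counted. Thus $\Gamma$ has $\rho'|\det(J,A)|$ lifts, where
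\[
\rho'=w^2-1\ \text{ in shape (2e)},\qquad
\rho'=(\mu^2-1)-\sum_{\alpha=1}^3(w_\alpha^2-1)\ \text{ in shape (2v)}.
\]
These numbers do not depend on $E$. With Lemma~\ref{algebraic}, this already finishes the proof of Theorem~\ref{thmA}.

To evaluate the sum, fix a rational curve $\Gamma'$ through $p$, with its marked legs. The absolute determinant of $\ev$ on its type is the product $\Mult(\Gamma')$ of its vertex multiplicities \cite[Section 3]{GM}. The loop may be placed at any vertex $b$, or at the midpoint of any bounded edge $e$, of the unmarked curve. At a vertex, $|\det(J,A)|=\Mult(\Gamma')$. At a midpoint one edge length is split in two. Then $\ev$ involves the sum of the two lengths and $A$ involves their difference, so $|\det(J,A)|=2\Mult(\Gamma')$. Since the ends have weight $1$, the number of solutions above $\Gamma'$ is $\Mult(\Gamma')$ times
\[
\sum_b\Bigl((\mu_b^2-1)-\sum_{e\ni b}(w_e^2-1)\Bigr)+2\sum_{e\text{ bounded}}(w_e^2-1)=\sum_b(\mu_b^2-1).
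\]
The directions at each vertex of $\Gamma'$ are distinct, so its $\sigma$ labellings are pairwise non-isomorphic. Dividing by $\sigma|\Aut(E,0)|$, as in Lemma~\ref{algebraic}, gives the formula.\qed

\end{document}
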